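\documentclass{amsart}
\usepackage{amssymb}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\KK{\mathbb K}
\newcommand\bH{\mathbf H}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cHH{\mathcal{HH}}
\newcommand\hW{\widehat W}
\newcommand\tG{\widetilde\Gamma}
\newcommand\tX{\widetilde X}
\newcommand\HH{\operatorname{HH}}
\newcommand\Ho{\operatorname{H}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\End{\operatorname{End}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Homology of double affine Hecke algebras]
{Hochschild homology of double affine Hecke algebras}
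\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hochschild homology of the double affine Hecke algebra of an arbitrary root system, when $q$ is not a root of unity. For all values of the Hecke parameters, we construct a spectral sequence that computes it from finite Hecke algebras. If these finite algebras are semisimple, the spectral sequence degenerates at $E^2$, and the result is the homology of the extended quotient of a compact torus. We also determine all traces, with no restriction on the Hecke parameters.
\end{abstract}
\maketitle \tableofcontents

\section*{Introduction}

The Hochschild homology of an algebra is dual, in degree zero, to its space of traces, and in higher degrees it replaces differential forms. For Hecke algebras of Coxeter groups much is known about it. Bases of $\HH_0$ were found by Geck and Pfeiffer in the finite case \cite{GP}, by He and Nie in the affine case \cite{HN} (see also \cite{CH}), and by He and Schremmer in the Kac--Moody case \cite{HS}. Solleveld computed all the Hochschild homology groups of affine Hecke algebras whose parameters are not roots of unity \cite{So}.

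In this paper, we consider the same problem for Cherednik's double affine Hecke algebras $\bH$ \cite{Ch}. They depend on a parameter $q$ and on a finite set $t$ of Hecke parameters. For $t=1$, the algebra $\bH$ is the crossed product of a quantum torus by a Weyl group, and its homology is accessible by group theoretic methods \cite{Bu,EO}. The earlier results that we know for $t\neq 1$ are of two kinds. Some concern formal parameters: Oblomkov treated rank one with $q$ formal \cite{Ob}, and formal deformations of the crossed product are studied in \cite{EO,EOR,Gr}. Others concern special parameters in type $A$, at which $\bH$ is Morita equivalent to a crossed product \cite{GJV}. Neither method reaches general complex values of $t$, and the representation theory of $\bH$ does change with $t$, notably when $t$ is a rational power of $q$.

Let $W$ be the Weyl group, let $X$ and $Y$ be the two lattices that define $\bH$, and let $\TT$ be the compact torus with fundamental group $X\oplus Y$. To each point $p\in\TT$ we attach a finite dimensional Hecke algebra $H_p$, which deforms the group algebra of the stabilizer of $p$ in $W$. We assume throughout that $q$ is not a root of unity. For every $t$, Theorem \ref{thm.ss} gives a spectral sequence
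\begin{equation}\label{eq.intro1}
 E^2_{j,i}=\Ho_j(\TT/W;\cHH_i)\ \Longrightarrow\ \HH_{i+j}(\bH),
\end{equation}
where the coefficient system $\cHH_i$ has stalks $\HH_i(H_p)$.

The row $i=0$ turns out to be independent of $t$. Hence, if all the algebras $H_p$ are semisimple, then
\begin{equation}\label{eq.intro2}
 \HH_j(\bH)\simeq\bigoplus_{w}\Ho_j(\TT^w/Z_W(w);\CC),
\end{equation}
where $w$ runs through representatives of the conjugacy classes of $W$ (Theorem \ref{thm.main}). No relation between $t$ and $q$ is excluded. For equal parameters, the hypothesis says only that $t^2$ is not a root of the Poincar\'e polynomial of $W$. For $j=0$, the isomorphism \eqref{eq.intro2} holds for \emph{all} $t$. Thus the traces of $\bH$ correspond to the functions on the conjugacy classes of elements of finite order in $(X\oplus Y)\rtimes W$ (Corollary \ref{cor.traces}). When some $H_p$ is not semisimple, we do not determine the differentials of \eqref{eq.intro1}.

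The proof filters a Hochschild complex by the distance through which a group element moves a point of an apartment. This is done twice, once for each lattice. In both cases, the graded pieces of positive weight are acyclic, because a power of $q$ different from $1$ acts trivially on their homology. Several ingredients come from earlier work. The resolution that we filter is that of Opdam and Solleveld \cite{OS}. The use of the displacement function to study traces is due to He and Nie \cite{HN}, and Li, Nadler, and Yun used it to decompose the cocenter of the affine Hecke category \cite{LNY}. Our description of parabolic inclusions is a form of the alcove walks of Ram and G\"ortz \cite{Ra,Go}.

The paper is organized as follows. Section \ref{Sec.filt} introduces the filtration for a general class of Hecke algebras and computes its graded pieces. In Section \ref{Sec.DAHA}, we recall the definition of $\bH$ and reduce its homology to that of a family of affine Hecke algebras. Section \ref{Sec.fam} gives a geometric model for this family. The main theorems are proved in Section \ref{Sec.HH}, and Section \ref{Sec.ex} contains their consequences for traces and some examples.

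\section{Filtered Hochschild complexes}\label{Sec.filt}

All algebras and categories are $\CC$-linear. We write $C(\mathcal B,M)$ for the Hochschild complex of an algebra or small category $\mathcal B$ with coefficients in a bimodule $M$, and $C(\mathcal B)=C(\mathcal B,\mathcal B)$. We use three standard facts. Equivalences of categories induce quasi-isomorphisms. Inner automorphisms act trivially on homology. Finally, $\HH_*(\mathcal B\rtimes\Omega,M)=\HH_*(\mathcal B,M)_\Omega$ if $\Omega$ is a finite group, the subscript denoting coinvariants.

Let $E$ be a Euclidean space with a locally finite decomposition into bounded, relatively open, convex polyhedral cells. We write $\sigma\le\tau$ if $\sigma\subset\bar\tau$. A \emph{cosheaf} $\cM$ consists of nonnegatively graded complexes $\cM(\sigma)$ and compatible maps $\cM(\tau)\to\cM(\sigma)$ for $\sigma\le\tau$. We put $\cM(x)=\cM(\sigma)$ for $x\in\sigma$, and
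\[
 \int_E\cM:=\bigoplus_{\sigma_0<\dots<\sigma_k}\cM(\sigma_k)[k],
\]
with the usual total differential. Subdividing does not change the homology of this complex.

Suppose that a group $G$ acts properly on $E$ and that $\cM$ is equivariant. The terms of $\int_E\cM$ are then projective $\CC G$-modules. After a subdivision, the stabilizer of each cell fixes it pointwise. Hence a map of equivariant cosheaves induces a quasi-isomorphism of the complexes $(\int_E\cM)_G$ if it does so on all the complexes $\cM(x)_{G_x}$.

We now describe the algebras to be considered. Let $W_a$ be a group generated by the reflections in a locally finite, $W_a$-invariant family of hyperplanes of $E$, called \emph{walls}. Fix an alcove $A$. Let $G=W_a\rtimes\Omega$ act on $E$ by isometries, properly and cocompactly, with $\Omega$ the stabilizer of $A$. The alcove determines simple reflections, a length function $\ell$, and a Bruhat order on $G$. We denote by $\bar g$ the linear part of $g$, and by $W_x\subset G_x$ the group generated by the reflections in the walls through $x$.

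Let $\cA$ be a commutative algebra on which $G$ acts. We consider an algebra $H=\bigoplus_{g\in G}\cA T_g$, free over its subalgebra $\cA=\cA T_1$, such that
\begin{equation}\label{eq.hecke}
\begin{gathered}
 T_gT_h=T_{gh}\ \text{ if }\ \ell(gh)=\ell(g)+\ell(h),\qquad (T_s-t_s)(T_s+t_s^{-1})=0,\\
 T_gf\in g(f)T_g+\sum_{h<g}\cA T_h\qquad(f\in\cA),
\end{gathered}
\end{equation}
where $s$ is a simple reflection and $t_s\in\CC^*$. For $x\in\bar A$ we put $H_x=\bigoplus_{w\in W_x}\cA T_w$. If $g=s_1\cdots s_k\pi$ is a reduced expression, with $\pi\in\Omega$, then
\begin{equation}\label{eq.walk}
 T_{s_1}^{\pm1}\cdots T_{s_k}^{\pm1}T_\pi\in T_g+\sum_{h<g}\CC T_h
\end{equation}
for any choice of signs. By telescoping, $T_w^{-1}T_{wg}$ is such a product, for every $w$.

\begin{lemma}\label{lem.disp}
Let $x\in\bar A$ and $h\le g$. Then $|hx-x|\le|gx-x|$, and equality implies $h\in W_xgW_x$.
\end{lemma}

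\begin{proof}
We may assume that $h=sg$, where $s$ is the reflection in a wall that separates $A$ from $gA$. The points $x$ and $gx$ lie on opposite closed sides of this wall. This gives the inequality, which is strict unless the wall contains $x$ or $gx$. In those cases $s\in W_x$ or $g^{-1}sg\in W_x$.
\end{proof}

To obtain functorial constructions, we replace $H$ by an equivalent category. Fix a $G$-invariant cell decomposition in which the walls are unions of cells. Its open cells will be called \emph{chambers}. For a chamber $D$, let $w_D\in W_a$ be defined by $D\subset w_DA$. Let $\cC$ be the category whose objects are the chambers, whose morphism spaces $\cC(D,D')$ are copies of $H$, and whose composition is the product of $H$. Put
\[
 [D,g,D']:=T_{w_D^{-1}gw_{D'}}\in\cC(D,D').
\]
We say that $[D,h,D']$ is \emph{lower} than $[D,g,D']$ if $w_D^{-1}hw_{D'}<w_D^{-1}gw_{D'}$. Lemma \ref{lem.disp} applies to this order, for any $x\in\bar D\cap\bar D'$.

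Let $\hat g$ denote the family of isomorphisms $[gD,g,D]$. Conjugation by $\hat g$ defines an action of $G$ on $\cC$. For a cell $\sigma$, let $\cC_\sigma$ be the subcategory with objects $D\ge\sigma$ and with morphisms spanned over $\cA$ by the $[D,g,D']$, $g\in W_\sigma$. We define $\widehat\cC_x$ in the same way, using the full stabilizer $G_x$.

\begin{lemma}\label{lem.res}
The complex $K:=(\int_EC(\cC_\sigma,\cC))_G$ equals $\cR\otimes_{\cC^e}\cC$ for a projective bimodule resolution $\cR$ of $\cC$. In particular, it computes $\HH_*(H)$.
\end{lemma}

\begin{proof}
Let $\cR_\sigma=\bigoplus_n\cC\otimes\cC_\sigma^{\otimes n}\otimes\cC$ be the bar resolution of $\cC\otimes_{\cC_\sigma}\cC$. Let $g$ act by inserting $\hat g^{-1}\otimes\hat g$ at each tensor sign, and put $\cR=(\int_E\cR_\sigma)_G$. This is a complex of projective bimodules, and $\cR\otimes_{\cC^e}\cC=K$.

Under the equivalence of $\cC$ with $H$, the complex $\cR$ is quasi-isomorphic to $(\int_{\bar A}H\otimes_{H_\sigma}H)_\Omega$. The element $T_g\otimes T_g^{-1}$ of $H\otimes_{H_\sigma}H$ depends only on the coset $gW_\sigma$, and these elements form a basis over $H$ acting on the right. They identify the last complex with $C_*(E)\otimes H$, where $C_*(E)$ is the simplicial chain complex of the barycentric subdivision. Since $E$ is contractible, $\cR$ resolves $\cC$.
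\end{proof}

We now filter $K$. For a cell $\sigma$ and $g\in G$, put
\[
 d(\sigma,g)=\min_{x\in\bar\sigma}|gx-x|,
\]
and let $P(\sigma,g)\subset\bar\sigma$ be the set where the minimum is attained. The vector $gx-x$ is constant on $P(\sigma,g)$, which is therefore a convex polytope.

Let $K_r\subset K$ be obtained by allowing, in the summand indexed by $\sigma_0<\dots<\sigma_k$, only the coefficients $\cA[D,g,D']$ with $d(\sigma_0,g)\le r$. These form a $\cC_{\sigma_k}$-bimodule by Lemma \ref{lem.disp}. Since $d(\sigma_1,g)\le d(\sigma_0,g)$, the subspace $K_r$ is a subcomplex. The filtration is exhaustive, and it jumps only at a discrete set of values $r\ge0$. We define $K_{<r}$ similarly.

Fix $r$. For $x\in\bar\sigma$, let $B(\sigma,x)$ be the span of the $g$ with $d(\sigma,g)=r$ and $x\in P(\sigma,g)$, taken modulo the $g$ with $d(\sigma,g)<r$. Here and below, the span of a set of elements $g$ means the span of the corresponding $\cA[D,g,D']$. Lemma \ref{lem.disp} shows that $B(\sigma,x)$ is a $\cC_\sigma$-bimodule. We put
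\[
 \cG_r(x):=\bigoplus_{\sigma_0<\dots<\sigma_k,\ x\in\bar\sigma_0}C\big(\cC_{\sigma_k},B(\sigma_0,x)\big)[k].
\]
Choose an invariant subdivision in which all the polytopes $P(\sigma,g)$ with $d(\sigma,g)=r$ are unions of cells. Since these polytopes are closed, $\cG_r$ is a cosheaf for this subdivision, the structure maps being inclusions.

\begin{lemma}\label{lem.gr}
There are natural quasi-isomorphisms
\[
 \Big(\int_E\cG_r\Big)_G\to K_r/K_{<r}\qquad\text{and}\qquad
 \Big(\int_E\cG_0\Big)_G\to\Big(\int_EC(\widehat\cC_x)\Big)_G .
\]
\end{lemma}

\begin{proof}
Fix a chain $\sigma_0<\dots<\sigma_k$. On coefficients, the first map is the direct sum, over the $g$ with $d(\sigma_0,g)=r$, of the augmentations of the chain complexes of the polytopes $P(\sigma_0,g)$. These polytopes are contractible, so the map is a quasi-isomorphism.

For $r=0$, the bimodule $B(\sigma,x)$ is the span of $G_x$, for every $\sigma$. The cell containing $x$ is the least cell whose closure contains $x$. So $\cG_0(x)$ is quasi-isomorphic to $C(\cC_x,\widehat\cC_x)$. The map from this complex to $C(\widehat\cC_x)$ becomes a quasi-isomorphism on $G_x$-coinvariants.
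\end{proof}

The next proposition says that only the elements that translate a line through $x$ contribute to $\cG_r(x)$. Let $r>0$. For a vector $\nu$ of length $r$, let $\sigma_\nu$ be the cell containing $x+\epsilon\nu$ for small $\epsilon>0$. Let $B^\nu\subset B(\sigma_\nu,x)$ be the span of the $g$ such that
\begin{equation}\label{eq.straight}
 gx=x+\nu\qquad\text{and}\qquad\bar g\nu=\nu .
\end{equation}
Lemma \ref{lem.disp}, applied at $x+\epsilon\nu$, shows that $B^\nu$ is a $\cC_{\sigma_\nu}$-subbimodule.

\begin{proposition}\label{prop.local}
For $r>0$, the inclusion
\[
 \bigoplus_{|\nu|=r}C(\cC_{\sigma_\nu},B^\nu)\to\cG_r(x),
\]
given by the chains with one element $\sigma_\nu$, induces a quasi-isomorphism on $W_x$-coinvariants.
\end{proposition}

\begin{proof}
We may assume that $x\in\bar A$. Then $W_x$ is generated by a set $I$ of simple reflections. Each $W_x$-orbit of chains has exactly one member in $\bar A$, and its stabilizer $W_{\sigma_k}$ acts by inner automorphisms. We may thus replace $\cG_r(x)_{W_x}$ by the sum over the chains in $\bar A$, with $H_{\sigma_k}$ in place of $\cC_{\sigma_k}$. In the source, we keep only the $\nu$ that are dominant for $W_x$.

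\emph{Step 1: the coefficients.} Let $B$ be the span of the $g$ with $|gx-x|=r$, modulo those with $|gx-x|<r$. Put $\xi=gx-x$ and $\eta=g^{-1}x-x$. The convex function $x'\mapsto|gx'-x'|^2$ has derivative $-2\langle u,\xi+\eta\rangle$ at $x$ in the direction $u$. Hence $B(\sigma,x)$ is the quotient of $B$ by the $g$ such that $\langle u,\xi+\eta\rangle>0$ for some $u$ in the tangent cone $T_x\bar\sigma$.

By Lemma \ref{lem.disp}, $B$ is a direct sum of bimodules indexed by double cosets of $W_x$. We treat one summand. Let $m$ be the shortest element of its double coset, and let $\xi_0,\eta_0$ be the two vectors attached to $m$. Both are dominant. The stabilizer of $\xi_0$ in $W_x$ is generated by $J=I\cap mIm^{-1}$. Let $H_J\subset H_x$ be the corresponding subalgebra, and put $M=H_x$ and $N=T_mH_x\subset B$. Then $N$ is an $(H_J,H_x)$-bimodule, and our summand is $M\otimes_{H_J}N$. The element $w_1mw_2$ has $\xi=w_1\xi_0$ and $\eta=w_2^{-1}\eta_0$.

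\emph{Step 2: exchanging the tensor factors.} Define
\[
 \Lambda_\sigma=\{(w_1,w_2)\in W_x^2:\ \langle u,w_1\xi_0+w_2^{-1}\eta_0\rangle>0\text{ for some }u\in T_x\bar\sigma\}.
\]
As $u$, $\xi_0$, and $\eta_0$ are dominant, $\Lambda_\sigma$ is closed under decreasing either entry in the Bruhat order. It is also a union of products of double cosets
\[
 W_\sigma w_1W_J\times(m^{-1}W_Jm)w_2W_\sigma .
\]
Let $U_\sigma$ be the quotient of $M\otimes_\CC N$ by the span of the $\cA T_{w_1}\otimes\cA T_{mw_2}$ with $(w_1,w_2)\in\Lambda_\sigma$. For $\tau\ge\sigma$, it carries commuting bimodule structures over $H_\tau$ and $H_J$.

Filtering by double cosets, we obtain a finite filtration of $U_\sigma$ with quotients $M'\otimes_\CC N'$, where $M'$ and $N'$ are each free over $H_\tau$ and free over $H_J$. The Hochschild homology of $U_\sigma$ over either algebra is therefore concentrated in degree zero. Over $H_J$, it is our summand of $B(\sigma,x)$. Over $H_\tau$, it is the quotient $Q(\sigma,\tau)$ of $N\otimes_{H_\tau}M$ by the terms indexed by $\Lambda_\sigma$.

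Using the double complexes $C(H_{\sigma_k},C(H_J,U_{\sigma_0}))$, we conclude that our summand of $\cG_r(x)_{W_x}$ is quasi-isomorphic to $C(H_J,Q)$, where
\[
 Q=\bigoplus_{\sigma_0<\dots<\sigma_k}Q(\sigma_0,\sigma_k)[k].
\]

\emph{Step 3: the homology of $Q$.} The elements
\[
 b(w,v)=T_{mw}\otimes T_w^{-1}T_v,\qquad w\in W_x/W_\tau,\quad v\in W_x,
\]
are well defined and form a basis of $N\otimes_{H_\tau}M$ as a right $\cA$-module. By \eqref{eq.walk}, they are related to the elements $T_{mw}\otimes T_{w^{-1}v}$, with $w$ shortest in its coset, by a unitriangular matrix. So the kernel of the map to $Q(\sigma,\tau)$ is spanned by the $b(w,v)$ with $(w^{-1}v,w)\in\Lambda_\sigma$. Put $c_v=v\xi_0+\eta_0$. The last condition says that the tangent cone of the cell $w\sigma$ meets the set $\{u:\langle u,c_v\rangle>0\}$.

Let $\Pi$ be the poset of all cells whose closure contains $x$, and let $\Pi_v\subset\Pi$ consist of those whose tangent cone meets this set. In the basis $b(w,v)$, the complex $Q$ is the direct sum, over $v$, of the relative chain complexes $C_*(\Pi,\Pi_v)\otimes\cA$. The poset $\Pi$ is contractible, since it has a least element. If $c_v\ne0$, the cones in $\Pi_v$ cut an open half-space into convex cells, so $\Pi_v$ is also contractible. If $c_v=0$, it is empty.

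Thus $Q$ has homology only in degree zero. Multiplication identifies this homology with the quotient $N_0$ of $N$ spanned by the $mv$ with $c_v=0$. These are precisely the elements of our double coset that satisfy \eqref{eq.straight} with $\nu=\xi_0$. Hence $N_0$ is the corresponding summand of $B^\nu$.

\emph{Step 4: identifying the map.} Let $\sigma=\sigma_{\xi_0}$, so that $H_\sigma=H_J$. If $c_v\neq0$, then $\langle\xi_0,\xi_0+v^{-1}\eta_0\rangle>0$, because $|\eta_0|=|\xi_0|$. So the inclusion $H_J\subset M$ induces a map $H_J\otimes_\CC N_0\to U_\sigma$, compatible with both bimodule structures. The Hochschild homology of its source, over either algebra, is $N_0$ in degree zero. On one side, this map induces the inclusion $N_0\to B(\sigma,x)$ of the statement. On the other side, it induces the identity $N_0\to\Ho_0(Q)=N_0$. The inclusion is therefore a quasi-isomorphism.
\end{proof}

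\section{Double affine Hecke algebras}\label{Sec.DAHA}

Let $V$ be a real vector space, and let $R\subset V^*$ be a reduced irreducible root system spanning $V^*$, with Weyl group $W$. We fix a rational $W$-invariant inner product and denote by $y\mapsto y^\flat$ the resulting map $V\to V^*$. Let $\delta$ be the constant function $1$ on $V$, and let
\[
 \Sigma=\{\alpha+kr_\alpha\delta:\alpha\in R,\ k\in\ZZ\}
\]
be an affine root system. Here the positive rational numbers $r_\alpha$ are either constant or proportional to $|\alpha|^2$. We denote by $\Delta$ the closed fundamental alcove, by $a_0,\dots,a_n$ the simple affine roots, and by $\alpha_i$ their linear parts.

Let $X\subset V^*$ be a lattice between the root lattice and the weight lattice. Let $Y\subset V$ be a lattice that contains the vectors $r_\alpha\alpha^\vee$ and whose translations preserve $\Sigma$. Put $\hW=Y\rtimes W$, and let $\Omega\subset\hW$ be the stabilizer of $\Delta$. Choose an integer $e>0$ such that $e\langle X,Y\rangle\subset\ZZ$ and $er_\alpha\in\ZZ$. Then $\hW$ acts on the lattice of affine functions $\tX=X\oplus\ZZ\delta/e$.

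Fix $q^{1/e}\in\CC^*$, \emph{not a root of unity}. Let $\cA$ be the group algebra of $\tX$, with basis $X^f$, divided by the relation $X^{\delta/e}=q^{1/e}$. Fix also $\hW$-invariant functions $a\mapsto t_a$ and $a\mapsto t'_a$ from $\Sigma$ to $\CC^*$. We require that $t'_a=t_a$ unless the linear part $\alpha$ of $a$ satisfies $\langle X,\alpha^\vee\rangle=2\ZZ$. We write $t_i$ and $t_i'$ for their values on $a_i$.

\begin{definition}
The \emph{double affine Hecke algebra} $\bH$ is generated by $\cA$ and by the Hecke algebra of $\hW$ with parameters $t_i$, subject to $T_\pi X^f=X^{\pi f}T_\pi$, for $\pi\in\Omega$, and to
\[
 T_iX^f-X^{s_if}T_i=\big(t_i-t_i^{-1}+(t'_i-t_i'^{-1})X^{-a_i}\big)\,\frac{X^f-X^{s_if}}{1-X^{-2a_i}} .
\]
\end{definition}

This includes the twisted and untwisted algebras of Cherednik and the algebra of type $C^\vee C_n$. The Poincar\'e--Birkhoff--Witt theorem \cite{Ch,Sa,Ha} states that the $T_w$, $w\in\hW$, form a basis of $\bH$ over $\cA$. So $\bH$ satisfies \eqref{eq.hecke}, with $E=V$ and $G=\hW$. For $y\in\Delta$, let
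\[
 \bH_y=\bigoplus_{w\in\hW_y}\cA T_w .
\]
These subalgebras form an $\Omega$-equivariant cosheaf on the barycentric subdivision of $\Delta$.

\begin{proposition}\label{prop.first}
The complex $(\int_\Delta C(\bH_y))_\Omega$ computes $\HH_*(\bH)$.
\end{proposition}

\begin{proof}
We apply Section \ref{Sec.filt}, with the alcoves as chambers. By Lemma \ref{lem.gr}, the complex in the statement is quasi-isomorphic to $K_0$. By Lemmas \ref{lem.res} and \ref{lem.gr} and Proposition \ref{prop.local}, it suffices to show that $C(\cC_{\sigma_\nu},B^\nu)$ is acyclic for $\nu\ne0$. We may assume that $\sigma_\nu\subset\Delta$ and that $B^\nu\neq0$, and replace $\cC_{\sigma_\nu}$ by the algebra $H_{\sigma_\nu}$.

A power of any $g$ satisfying \eqref{eq.straight} is a translation by a multiple of $\nu$, so $\nu$ is rational. Choose a nonzero $\lambda\in X$ proportional to $\nu^\flat$. Then $X^\lambda$ is central in $H_{\sigma_\nu}$, and $g\lambda=\lambda-\langle\lambda,\nu\rangle\delta$ for all such $g$. Suppose that $g$ is shortest in its $W_{\sigma_\nu}$-double coset. The lower terms in $T_gX^\lambda$ then vanish in $B^\nu$, by Lemma \ref{lem.disp}. These $T_g$ generate $B^\nu$, so
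\[
 bX^\lambda=q^{-\langle\lambda,\nu\rangle}X^\lambda b\qquad\text{for all }b\in B^\nu .
\]
Left and right multiplication by a central unit induce the same automorphism of Hochschild homology. Since $q^{\langle\lambda,\nu\rangle}\neq1$, the homology is zero.
\end{proof}

\section{Families of affine Hecke algebras}\label{Sec.fam}

We want to apply Section \ref{Sec.filt} again, this time to all the algebras $\bH_y$ at once. Let $\tG=\tX\rtimes\hW$. Its quotient by the central element $\delta/e$ is
\[
 \Gamma=(X\oplus Y)\rtimes W .
\]
The group $\Gamma$ acts properly on $V^*\times V$, with $X$ translating the first factor and $Y$ the second. The quotient is $\TT/W$, where $\TT=V^*/X\times V/Y$. We give $V^*$ the cell decomposition cut out by all the hyperplanes $\langle x,\alpha^\vee\rangle\in\ZZ$. We give $V$ the barycentric subdivision of its decomposition by alcoves, and write $y\le y'$ if this relation holds between the cells containing $y$ and $y'$.

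For $y\in V$, let $\Sigma_y$ be the set of affine roots vanishing at $y$, and let $\tG_y=\tX\rtimes\hW_y$. A \emph{$y$-wall} is a hyperplane $\langle x,\alpha^\vee\rangle=k$ of $V^*$, where $k\in\ZZ$ and $\alpha$ is the linear part of some $a\in\Sigma_y$. Its reflection is the involution $(ka,s_a)\in\tG_y$. Its \emph{parameter} is $t_a$ if $k$ is even and $t'_a$ if $k$ is odd.

Consider the Hecke algebra of $\tG_y$ for these walls and parameters, with $T_{\delta/e}$ set equal to $q^{1/e}$. Let $\cC_y$ be the associated category, with basis $[D,g,D']$, $g\in\tG_y$. The map $\varphi_y(f,w)=f(y)$ is a homomorphism $\tG_y\to\RR$. We fix a logarithm of $q^{1/e}$. Then $q^{-\varphi_y(g)}[D,g,D']$ depends only on the image of $g$ in the stabilizer $\Gamma_y$. So the results of Section \ref{Sec.filt} apply to $\cC_y$, with $E=V^*$, $G=\Gamma_y$, and $\CC$ as the coefficient algebra.

For adjacent chambers, put $c(D,D')=[D,1,D']$. The category $\cC_y$ is generated by these \emph{crossings} and by the $\hat g$, with the following relations.
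\begin{enumerate}
\item[(a)] The map $g\mapsto\hat g$ is multiplicative, it sends $\delta/e$ to $q^{1/e}$, and $\hat g\,c(D,D')\,\hat g^{-1}=c(gD,gD')$.
\item[(b)] The product of the crossings along a gallery that crosses no $y$-wall twice depends only on the ends of the gallery.
\item[(c)] If $D$ and $D'=sD$ are adjacent across a $y$-wall with reflection $s$ and parameter $\theta$, then $c(D,D')c(D',D)=1+(\theta-\theta^{-1})c(D,D')\hat s$.
\end{enumerate}
Indeed, these relations hold, and they reduce any word to a combination of the $[D,g,D']$. The presentation involves no choice of base alcove. Hence $\tG$ acts on the whole family, with $h$ sending $[D,g,D']\in\cC_y$ to $[hD,hgh^{-1},hD']\in\cC_{hy}$. This action factors through $\Gamma$.

Let $y\le y'$. Call a $y$-wall \emph{new} if it is not a $y'$-wall. A new wall is transverse to $(y'-y)^\flat$, and we use this vector to define its positive side.

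\begin{lemma}\label{lem.iota}
There is a unique functor $\iota:\cC_{y'}\to\cC_y$ that fixes the objects, the $\hat g$, and the crossings, except that
\[
 \iota\,c(D,D')=c(D',D)^{-1}
\]
when the step from $D$ to $D'$ crosses a new wall in the negative direction. These functors form a $\Gamma$-equivariant cosheaf of categories on $V$. Moreover,
\[
 \iota[D,g,D']=[D,g,D']+\text{lower terms},
\]
and there are no lower terms if no new wall separates $D$ from $gD'$.
\end{lemma}

\begin{proof}
The group $\tG_{y'}$ fixes $(y'-y)^\flat$, so relation (a) is preserved. So is (c), because a $y'$-wall is a $y$-wall with the same parameter.

For (b), consider a gallery starting at $D$ that crosses no $y'$-wall twice. Let $D_\infty$ be a chamber in the same $y'$-alcove as $D$, far away in the direction $-(y'-y)^\flat$. The gallery crosses each $y'$-wall away from $D_\infty$. It crosses a new wall away from $D_\infty$ exactly when it does so in the positive direction. Therefore each step from $D_1$ to $D_2$ is sent to
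\[
 [D_\infty,1,D_1]^{-1}[D_\infty,1,D_2],
\]
and the product telescopes. One chamber $D_\infty$ serves for any two given galleries, which proves (b).

The positive side of a new wall is determined by the sign of the corresponding affine root at $y'$. So transitivity and equivariance can be checked on the generators. The last assertion follows from \eqref{eq.walk}, applied to a shortest gallery from $D$ to $gD'$.
\end{proof}

For $y\in\Delta$, let $A_y$ be the $y$-alcove on which $0<\langle x,\alpha^\vee\rangle<1$ for the linear parts $\alpha$ of all positive roots in $\Sigma_y$. We use the Bernstein--Lusztig presentation of affine Hecke algebras \cite[\S3]{Lu}, for the root system $\Sigma_y$ in the lattice $\tX$, extended by the finite group $\Omega_y$. For any chamber $D\subset A_y$, it gives an isomorphism $\bH_y\simeq\End_{\cC_y}(D)$ such that
\begin{equation}\label{eq.BL}
 T_w\mapsto[D,w,D]\quad(w\in\hW_y),\qquad X^f\mapsto[D,f,D]\quad(f\text{ dominant for }\Sigma_y).
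\end{equation}

\begin{lemma}\label{lem.compare}
There are $\Omega$-equivariant equivalences $\Phi_y:\cC_y\to\bH_y$, $y\in\Delta$, that carry the functors $\iota$ to the inclusions $\bH_{y'}\subset\bH_y$.
\end{lemma}

\begin{proof}
Let $y\le y'$ be points of $\Delta$, and let $D\subset A_y\subset A_{y'}$. No new wall separates $D$ from $wD$ for $w\in\hW_{y'}$. If $f$ is dominant for $\Sigma_y$, then a shortest gallery from $D$ to its translate by $f$ crosses all new walls positively. So $\iota$ fixes the corresponding elements \eqref{eq.BL}. These elements and their inverses generate $\bH_{y'}$. Hence $\iota$ restricts on $\End(D)$ to the inclusion.

Now take $y_0\ge y$ in the interior of $\Delta$, and let $j_y(D_1,D_2)\in\cC_y$ be the image of $[D_1,1,D_2]\in\cC_{y_0}$. These isomorphisms compose transitively. They do not depend on $y_0$, and they are preserved by $\iota$ and by $\Omega$. For $h\in\cC_y(D_1,D_2)$, put
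\[
 \Phi_y(h)=j_y(D,D_1)\,h\,j_y(D_2,D)\in\End(D)=\bH_y .
\]
This does not depend on the choice of $D\subset A_y$, and it has the required properties.
\end{proof}

\section{Hochschild homology}\label{Sec.HH}

We write $\cC_{y,\sigma}$ and $\widehat\cC_{y,x}$ for the local subcategories of $\cC_y$ defined in Section \ref{Sec.filt}. By Lemmas \ref{lem.disp} and \ref{lem.iota}, the functors $\iota$ preserve them. For the same reason, they preserve the filtration and induce maps of the bimodules $B(\sigma,x)$ and $B^\nu$. All the constructions of Section \ref{Sec.filt} are therefore functorial in $y$. The polytopes $P(\sigma,g)$ depend only on the image of $g$ in $X\rtimes W$, so for each $r$ one subdivision of $V^*$ serves for all $y$. We obtain a filtered complex
\[
 \KK:=\Big(\int_V\int_{V^*}C(\cC_{y,\sigma},\cC_y)\Big)_\Gamma .
\]

\begin{lemma}\label{lem.total}
The complex $\KK$ computes $\HH_*(\bH)$.
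\end{lemma}

\begin{proof}
The resolutions of Lemma \ref{lem.res} are functorial in $y$. Tensoring them over $\cC_y^e$ with the bar resolutions, we obtain quasi-isomorphisms that connect $\KK$ with $(\int_VC(\cC_y))_{\hW}$. The group $\hW_y$ acts on $\cC_y$ by inner automorphisms, so this complex is quasi-isomorphic to $(\int_\Delta C(\cC_y))_\Omega$. We conclude by Lemma \ref{lem.compare} and Proposition \ref{prop.first}.
\end{proof}

For a fixed $y$, the graded pieces of positive weight are not acyclic. They become acyclic after integration over $y$.

\begin{proposition}\label{prop.second}
The complex $\KK_r/\KK_{<r}$ is acyclic for $r>0$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem.gr}, filter by the simplicial degree in $V^*$, and apply Proposition \ref{prop.local}. It is then enough to prove the following. For fixed $x\in V^*$ and $\nu\neq0$, the complex $(\int_V\cM)_{\Gamma_{x,\nu}}$ is acyclic, where
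\[
 \cM(y)=C(\cC_{y,\sigma_\nu},B_y^\nu)
\]
and $\Gamma_{x,\nu}$ is the subgroup of $\Gamma$ fixing $x$ and the vector $\nu$. We may assume that $\nu$ is rational, since otherwise $\cM=0$. Choose a nonzero $\mu\in Y$ with $\mu^\flat$ proportional to $\nu$.

We claim that $\cM$ is constant along every line $y+\RR\mu$. A wall containing $\sigma_\nu$ is parallel to $\nu$, so the linear part of its root vanishes on $\mu$. Hence the set of $y$-walls containing $\sigma_\nu$ does not change along the line. An element $g\in\tG$ satisfying \eqref{eq.straight} has linear part fixing $\mu$. So it lies in $\tG_y$ for all points of the line or for none. Thus $\cC_{y,\sigma_\nu}$ and $B_y^\nu$ have the same bases $[D,g,D']$ at all points of the line.

It remains to check that $\iota$ fixes these basis elements. For $\cC_{y,\sigma_\nu}$, no new wall is crossed, and Lemma \ref{lem.iota} applies. For $B_y^\nu$, choose a chamber $D''\ge\sigma_\nu$ that is not separated from $gD'$ by any $y$-wall containing $\sigma_\nu$. Then
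\[
 [D,g,D']=[D,1,D'']\,[D'',g,D'] .
\]
The first factor lies in $\cC_{y,\sigma_\nu}$. The second is shortest in its double coset, so its lower terms vanish in $B_y^\nu$ by Lemma \ref{lem.disp}. This proves the claim.

We next compute the action of the translation $\mu\in Y$, which is trivial on $V^*$. Let $g=(f,w)\in\tG$, with $\bar g\mu=\mu$. Conjugation by $\mu$ replaces $f$ by $f-\langle\lambda,\mu\rangle\delta$, where $\lambda$ is the linear part of $f$. Also, $\langle\lambda,\mu\rangle=\langle gx-x,\mu\rangle$. This number is $0$ for the basis of $\cC_{y,\sigma_\nu}$, and it is $\langle\nu,\mu\rangle$ for the basis of $B_y^\nu$. So $\mu$ acts on $\cM$ as parallel transport multiplied by $q^{-\langle\nu,\mu\rangle}\ne1$.

Consequently, $\cM$ descends to $V/\ZZ\mu$, and on each circle of the fibration $V/\ZZ\mu\to V/\RR\mu$ it is a local system with scalar monodromy different from $1$. Such a local system has no homology. By the Leray spectral sequence, $(\int_V\cM)_{\ZZ\mu}$ is acyclic. Finally, $\ZZ\mu$ is central in $\Gamma_{x,\nu}$, and the quotient group acts properly on $V/\ZZ\mu$. Taking its coinvariants therefore preserves acyclicity.
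\end{proof}

Let $p=(x,y)\in V^*\times V$. The finite group $\Gamma_p$ is a semidirect product $W_p\rtimes\Omega_p$, where $W_p$ is generated by the reflections in the $y$-walls through $x$. Let $H_p$ be the Hecke algebra of $W_p$, with the parameters of these walls, extended by $\Omega_p$. The category $\widehat\cC_{y,x}$ is equivalent to $H_p$. The group $\Gamma_p$ acts trivially on its Hochschild homology, so the spaces $\HH_i(\widehat\cC_{y,x})=\HH_i(H_p)$ form a cosheaf $\cHH_i$ on $\TT/W$.

\begin{theorem}\label{thm.ss}
Assume that $q$ is not a root of unity. For all values of the Hecke parameters, there is a first quadrant spectral sequence
\[
 E^2_{j,i}=\Ho_j(\TT/W;\cHH_i)\ \Longrightarrow\ \HH_{i+j}(\bH).
\]
In particular, each group $\HH_j(\bH)$ is finite dimensional.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.total} and Proposition \ref{prop.second}, the complex $\KK_0$ computes $\HH_*(\bH)$. By Lemma \ref{lem.gr}, it is quasi-isomorphic to $(\int_V\int_{V^*}C(\widehat\cC_{y,x}))_\Gamma$. Filtering by the simplicial degree gives the spectral sequence. The space $\TT/W$ is a finite complex and the algebras $H_p$ are finite dimensional, so each $E^2_{j,i}$ is finite dimensional.
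\end{proof}

To identify the row $i=0$, we need two results on elements of minimal length. We quote them with the numbering of the arXiv version of \cite{HN}.
\begin{enumerate}
\item[(i)] Consider a finite Coxeter group, extended by diagram automorphisms. Every element can be brought to one of minimal length in its class by conjugations by simple reflections that do not increase the length. Two elements of minimal length that are conjugate under the Coxeter group are strongly conjugate, and so have the same image in the cocenter of the Hecke algebra. See \cite[Theorem 1.1]{HN}; the untwisted case is due to Geck and Pfeiffer \cite{GP}.
\item[(ii)] Let $\gamma$ be an element of an extended affine Weyl group that has a fixed point. The minimum, over all alcoves $A$, of the number of walls separating $A$ from $\gamma A$ is attained at an alcove whose closure contains a generic point of $\Fix(\gamma)$. Here \emph{generic} means lying only on walls that contain $\Fix(\gamma)$. See \cite[Proposition 2.5]{HN}.
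\end{enumerate}

For $\gamma\in\Gamma_p$, choose a lift $\tilde\gamma\in\tG$. Among the chambers whose closure contains $x$, choose $D$ to minimize the number of $y$-walls separating $D$ from $\gamma D$. Define
\[
 \tau_p(\gamma):=q^{-\varphi_y(\tilde\gamma)}[D,\tilde\gamma,D]\in\HH_0(H_p).
\]
By (i), this depends only on the conjugacy class of $\gamma$ in $\Gamma_p$.

\begin{lemma}\label{lem.row}
The elements $\tau_p(\gamma)$, one for each conjugacy class of $\Gamma_p$, form a basis of $\HH_0(H_p)$. The structure maps of $\cHH_0$ send $\tau_{p'}(\gamma)$ to $\tau_p(\gamma)$.
\end{lemma}

\begin{proof}
By (i) and induction on the length, these elements span the cocenter of the generic Hecke algebra over its ring of Laurent polynomials. By Tits' deformation theorem, their number is the dimension of the cocenter over the field of fractions. So they form a basis, and this remains true after specialization.

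Let $p'=(x',y')$ lie in a cell whose closure contains $p$, and let $\gamma\in\Gamma_{p'}$. Let $F\subset V^*$ be the fixed space of $\gamma$. It is stable under translation by $(y'-y)^\flat$, so no new wall contains $F$. The $y$-walls and the $y'$-walls that contain $F$ therefore form the same finite arrangement.

Choose a generic point $x''\in F$ close to $x'$. Every region of this arrangement contains a chamber $D$ with $x''\in\bar D$, and only walls of the arrangement separate such a $D$ from $\gamma D$. Choose $D$ for which their number is least. By (ii), this $D$ is a minimizing chamber for both $p'$ and $p$. By Lemma \ref{lem.iota}, $\iota$ fixes $[D,\tilde\gamma,D]$. Finally, a power of $\tilde\gamma$ is a multiple of $\delta/e$, so $\varphi_{y'}(\tilde\gamma)=\varphi_y(\tilde\gamma)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm.main}
Assume that $q$ is not a root of unity. If all the algebras $H_p$ are semisimple, then
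\begin{equation}\label{eq.main}
 \HH_j(\bH)\simeq\bigoplus_{w}\Ho_j(\TT^w/Z_W(w);\CC)
\end{equation}
for all $j$, the sum being over representatives of the conjugacy classes of $W$. For $j=0$, this isomorphism holds for all values of the Hecke parameters.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.row}, the stalk of $\cHH_0$ at $p$ has as a basis the conjugacy classes of $\Gamma_p$, and the structure maps are induced by the inclusions of these groups. So $\cHH_0$ is the direct image of the constant cosheaf $\CC$ under the finite map
\[
 \{(p,\gamma):\gamma p=p\}/\Gamma=\coprod_w\TT^w/Z_W(w)\ \longrightarrow\ \TT/W .
\]
Hence $E^2_{j,0}$ is the right hand side of \eqref{eq.main}, for all parameters. In total degree zero, we always have $\HH_0(\bH)=E^2_{0,0}$. If the $H_p$ are semisimple, then $\cHH_i=0$ for $i>0$, and the spectral sequence of Theorem \ref{thm.ss} degenerates at $E^2$.
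\end{proof}

\section{Examples and applications}\label{Sec.ex}

The components of $\coprod_w\TT^w/Z_W(w)$ correspond to the conjugacy classes of elements of finite order in $\Gamma$. Each such class has a representative $\gamma$ that fixes a point $p=(x,y)$ with $y\in\Delta$ and $x\in\bar A_y$. Then $H_p$ is a subalgebra of $\bH_y\subset\bH$. In degree zero, all the maps used above are induced by inclusions. Denoting by $\tau(\gamma)$ the image of $\tau_p(\gamma)$ in $\bH/[\bH,\bH]$, we obtain the following.

\begin{corollary}\label{cor.traces}
Let $q$ be not a root of unity, and let the Hecke parameters be arbitrary. The elements $\tau(\gamma)$, one for each conjugacy class of elements of finite order in $\Gamma$, form a basis of $\bH/[\bH,\bH]$. In particular:
\begin{enumerate}
\item a trace on $\bH$ is determined by its restrictions to the subalgebras $H_p$;
\item the unit of $\bH$ is not a sum of commutators;
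\item the number of isomorphism classes of finite dimensional irreducible $\bH$-modules is at most the number of these conjugacy classes.
\end{enumerate}
\end{corollary}

\begin{proof}
The basis is given by Theorem \ref{thm.main} and Lemma \ref{lem.row}, and (1) follows. For (2), note that $\tau(1)$ is the class of the unit. For (3), recall that the characters of distinct irreducible modules are linearly independent traces.
\end{proof}

The semisimplicity hypothesis takes a simple form for equal parameters.

\begin{corollary}
Assume that $t_a=t'_a=t$ for all $a$, and that $q$ is not a root of unity. If $\sum_{w\in W}t^{2\ell(w)}\ne0$, then \eqref{eq.main} holds for all $j$. In particular, it holds whenever $t$ is not a root of unity.
\end{corollary}

\begin{proof}
By the theorem of Gyoja and Uno \cite{GU}, the equal parameter Hecke algebra of a Weyl group is semisimple if and only if the Poincar\'e polynomial of the group does not vanish at $t^2$. Each $W_p$ is isomorphic to a reflection subgroup of $W$. Its Poincar\'e polynomial divides that of $W$, because $\CC[V]^{W_p}$ is a free graded module over $\CC[V]^W$. Finally, extension by the finite group $\Omega_p$ preserves semisimplicity.
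\end{proof}

Let us end with two examples. First, take $R$ of type $A_{n-1}$, with $X$ the weight lattice and $Y$ the coweight lattice. The cocenter of the corresponding crossed product was computed in \cite{GJV}, and it has dimension $\sum_{\lambda\vdash n}\gcd(\lambda)^2$. By Corollary \ref{cor.traces}, this is the dimension of the space of traces of $\bH$ for every $t\in\CC^*$.

Second, let $\bH_n$ be the algebra of type $C^\vee C_n$. Then $\TT=(S^1\times S^1)^n$ and $W=(\ZZ/2\ZZ)\wr S_n$. For $n=1$, the space $\coprod_w\TT^w/Z_W(w)$ consists of a two-sphere and four points. For general $n$, it is the disjoint union, over the partitions of $n$, of products of symmetric powers of this space, with one factor for each size of part. When the $H_p$ are semisimple, we therefore obtain
\[
 1+\sum_{n\ge1}\sum_{j\ge0}\dim\HH_j(\bH_n)\,z^js^n=\prod_{k\ge1}\frac1{(1-s^k)^5\,(1-z^2s^k)} .
\]
The specialization $z=0$ of this formula is valid for all Hecke parameters. For $n=1$ there are five independent traces. This agrees with the five dimensional group $\HH^2$ found for formal $q$ in \cite{Ob}.

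\end{document}
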